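\documentclass[11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=cyan,linkcolor=blue]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem*{mainagain}{Theorem C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{dfn}[thm]{Definition}

\title{Distinguishing Gromov-Thurston manifolds using areas of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the counting theorem with which Sisto and Viaggi separate homotopy types of Gromov-Thurston manifolds. Uniformity in the branching degree comes from the area bound for hyperbolic triangles. No Dehn fillings, relative hyperbolicity, or real trees are used.
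\end{abstract}

\maketitle

\section{Introduction}

Gromov and Thurston \cite{GT} produced closed negatively curved manifolds by taking cyclic branched covers of hyperbolic ones (see \cite{Ham} for a recent survey). We describe their construction in the terminology of Sisto and Viaggi \cite{SV}.

\begin{defi*}[GT-Pair]
Let $M$ be a closed orientable hyperbolic $d$-manifold, and let $W\subset M$ be a compact orientable totally geodesic hypersurface whose boundary $B$ is connected and totally geodesic. Then $(M,B)$ is called a {\em GT-pair} of dimension $d$ with {\em wall} $W$.
\end{defi*}

For each $k\ge1$, the wall determines a $k$-fold cyclic cover $M_k\to M$ branched over $B$. When $d$ is even, the Euler characteristic tells these manifolds apart. When $d$ is odd it vanishes, and even the following statement is recent.

\begin{corA}[\cite{SV}]
\label{cor:coprime}
For every {\rm GT-pair} of dimension $d\ge3$ there is $I>0$ such that $M_k$ and $M_{k'}$ have different homotopy types for all coprime $k,k'>I$.
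\end{corA}

Coprimality can be relaxed.

\begin{thmA}[\cite{SV}]
\label{thmA:distinguish}
For every {\rm GT-pair} of dimension $d\ge3$ there is $I>0$ such that, if $M_k$ and $M_{k'}$ are homotopy equivalent, then $k/\gcd(k,k')\le I$ and $k'/\gcd(k,k')\le I$.
\end{thmA}

Both statements follow from the main theorem of \cite{SV}, and the purpose of this article is to give a simpler proof of it.

\begin{thmA}[\cite{SV}]
\label{thmA:main}
For every {\rm GT-pair} $(M,B)$ of dimension $d\ge3$ with wall $W$ there is an integer $I>0$ with the following property. For each $k\ge1$, the injective homomorphisms $\pi_1(M-W)\to\pi_1(M_k)$ form exactly $N_kk$ conjugacy classes, for an integer $N_k\le I$. Moreover, $N_k\ge1$ if $k\ge2$.
\end{thmA}

To deduce Theorem \ref{thmA:distinguish}, suppose that $M_k$ and $M_{k'}$ are homotopy equivalent and $k\ne k'$. Then $N_kk=N_{k'}k'>0$, so $k/\gcd(k,k')$ divides $N_{k'}$ and $k'/\gcd(k,k')$ divides $N_k$.

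The difficulty in Theorem \ref{thmA:main} is that $I$ must not depend on $k$. We deal with it by counting subgroups first, which can be done for a large class of groups.

\begin{defi*}[$P$-Indecomposable]
Let $P$ be a group. A group $G$ is {\em $P$-indecomposable} if it does not embed in $P$ and does not split non-trivially, as an amalgam or an HNN extension, over any subgroup that embeds in $P$.
\end{defi*}

\begin{propA}
\label{propA:subgroups}
Let $(M,B)$ be a {\rm GT-pair} of dimension $d\ge3$, and let $G$ be a finitely presented $\pi_1(B)$-indecomposable group. There is an integer $R>0$ such that, for each $k\ge1$, the subgroups of $\pi_1(M_k)$ isomorphic to $G$ form at most $Rk$ conjugacy classes.
\end{propA}

\subsection*{Dehn fillings and areas}
The proof in \cite{SV}, which is the only earlier one we know of, builds on work of Dahmani and Guirardel \cite{DG}. It realises $\pi_1(M_k)$ inside a Dehn filling of the relatively hyperbolic group $\pi_1(M-B)$ and extracts a real tree from a divergent sequence of injections. Three cases arise. Each requires the construction of a further tree, and two of them end with the Rips machine. The resulting splittings are then excluded using, among other things, the topology of a Bowditch boundary.

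Our argument takes place in $M_k$ and its covers. After straightening, a presentation complex for $G$ has area at most $\pi$ per triangle, whatever $k$ is. It can therefore be pushed onto the union of the 1-skeleton and boundedly many triangles of a triangulation pulled back from $M$. By indecomposability, the subgroup is then carried by a connected graph of bounded size that avoids the branching locus. There are finitely many such graphs in $M$, and each has at most $k$ lifts to $M_k$.

The use of area to count subgroups goes back to Thurston \cite[8.8.6]{Thu}. For a {\em fixed} target, results like Proposition \ref{propA:subgroups} are due to Gromov \cite[5.3.C$'$]{Gro} and Delzant \cite{Del} in the hyperbolic case, and to Dahmani \cite{Dah} in the relatively hyperbolic case. The pushing procedure is that of Federer and Fleming \cite{FF} (see also \cite[Section 10.3]{Eps}). The observation made here is that, in branched covers, these ideas give constants that do not depend on the degree. From \cite{SV} we keep the plan of combining an upper bound with a non-splitting statement and with a free action of the deck group, but we use none of its results. We do not revisit its further theorems on $\Out(\pi_1(M_k))$ and on distinct GT-pairs.

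\subsection*{Overview and outline}
Section \ref{sec:geometry} recalls the ${\rm CAT}(-1)$ geometry of the spaces involved. Section \ref{sec:subgroups} proves Proposition \ref{propA:subgroups} and contains every estimate that has to be uniform in $k$.

In Section \ref{sec:split} we show, with one exact sequence, that $\pi_1(M-W)$ is $\pi_1(B)$-indecomposable.

In Section \ref{sec:out} we pass from subgroups to injections and prove Theorem \ref{thmA:main}. This requires the finiteness of $\Out(\pi_1(M-W))$. One could quote Paulin's theorem for it, but we derive it from the same area bound, so that real trees do not enter even through a citation.

\section{Geometry of the branched cover}
\label{sec:geometry}

Fix a GT-pair $(M,B)$ of dimension $d\ge3$ with wall $W$. Note that $B$ is a closed orientable aspherical manifold of dimension $d-2\ge1$, so $\pi_1(B)$ is infinite and torsion-free. We take $M-W$ to be connected, as the notation $\pi_1(M-W)$ presupposes. This is automatic when $W$ is connected.

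\begin{dfn}[Sector and Branched Cover]
The {\em sector} $\bar S$ is the compact orientable manifold obtained by cutting $M$ along $W$. Its boundary is made of two copies $W^\pm$ of $W$, which meet along $B$ at angle $2\pi$. We write $D\bar S$ for its double, and we set
\[
\Gamma:=\pi_1(\bar S)=\pi_1(M-W).
\]
The {\em branched cover} $M_k$ is obtained from copies $\bar S_j$ of $\bar S$, with $j\in\mb Z/k\mb Z$, by gluing $W_j^+$ to $W_{j+1}^-$. The sectors share a copy $B_k$ of $B$. The projection $M_k-B_k\to M-B$ is a regular $k$-sheeted covering, with deck group generated by the {\em rotation} $\rho_k$ that takes $\bar S_j$ to $\bar S_{j+1}$.
\end{dfn}

\subsection{Curvature}
We give $M_k$, $\bar S$, and $D\bar S$ the length metrics pulled back from $M$. The next lemma is standard.

\begin{lemma}
\label{lem:cat}
The spaces $M_k$, $\bar S$, and $D\bar S$ are locally ${\rm CAT}(-1)$. The inclusions of $B_k$ in $M_k$, of a component of $\partial\bar S$ in $\bar S$, and, for $k\ge2$, of $\bar S_j$ in $M_k$ are $\pi_1$-injective and lift to isometric embeddings of the universal covers.
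\end{lemma}

\begin{proof}
Away from $B$, the local models are $\mb H^d$ and a half-space. At a point of $B$, the model is the hyperbolic cone over a spherical join $\mb S^{d-3}*J$, where $J$ is a circle of length $2\pi k$, an interval of length $2\pi$, or a circle of length $4\pi$, respectively. As $J$ is ${\rm CAT}(1)$, the cone is ${\rm CAT}(-1)$ by \cite[II.3.14 and II.3.15]{BH}. The three inclusions correspond to the empty subset of a circle, to the endpoints of the interval, and to an arc of length $2\pi$ in a circle of length at least $4\pi$. Each of these preserves distances truncated at $\pi$, so the three inclusions are locally isometric. Now apply \cite[II.4.14]{BH}.
\end{proof}

In particular, all these spaces are aspherical. Recall also that, in a group acting properly and cocompactly on a complete ${\rm CAT}(-1)$ space, each element either has a non-empty convex fixed set or translates along a unique axis. In the second case, every non-empty closed convex invariant set contains the axis \cite[Chapter II.6]{BH}.

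\subsection{Triangulations}
Fix a smooth triangulation of $M$ in which $W$ and $B$ are full subcomplexes.

\begin{dfn}[Admissible Complex]
An {\em admissible complex} is a connected covering space of one of $M_k$, $\bar S$, $D\bar S$, with the triangulation pulled back from $M$.
\end{dfn}

Besides its locally ${\rm CAT}(-1)$ metric, an admissible complex has a {\em Euclidean} length metric, in which all simplices are regular and triangles have area $1$. In both metrics, the length of a path can be computed after projecting to $M$. Hence the two metrics are $L$-bi-Lipschitz, for a constant $L$ that depends only on the triangulated manifold $M$.

\section{Subgroups of $\pi_1(M_k)$}
\label{sec:subgroups}

In this section we prove Proposition \ref{propA:subgroups}. Chains have integer coefficients, and the norm $\|\cdot\|$ of a simplicial chain is the sum of the absolute values of its coefficients.

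\subsection{Maps of bounded area}
We use Reshetnyak's majorisation theorem \cite{Res} (see also \cite{AKP}) in the following form. Given a geodesic triangle in a complete ${\rm CAT}(-1)$ space, the natural map onto it from its comparison triangle in $\mb H^2$ extends to a 1-Lipschitz map of the solid comparison triangle.

\begin{lemma}
\label{lem:area}
There is $A>0$, depending only on the triangulated manifold $M$, with the following property. Let $K$ be a finite connected simplicial 2-complex with $t$ triangles, and let $V$ be an admissible complex. Then every map $K\to V$ is homotopic to a cellular map $f$ such that:
\begin{enumerate}
\item $f(K)$ lies in the union of $V^{(1)}$ and at most $At$ triangles.
\item A lift of $f$ to the universal covers sends each triangle to a chain of norm at most $At$.
\end{enumerate}
\end{lemma}

\begin{proof}
Areas of Lipschitz maps are counted with multiplicity.

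{\slshape Straightening}. Homotope each edge, relative to its endpoints, to a local geodesic. The boundary of each triangle now lifts to a geodesic triangle, which we fill using Reshetnyak's theorem. As $V$ is aspherical, the resulting Lipschitz map $f$ is homotopic to the given one. Its area is at most $\pi t$, and hence at most $L^2\pi t$ in the Euclidean metric, which we use from now on.

{\slshape Pushing into the 2-skeleton}. Suppose that $f(K)\subset V^{(m)}$ with $3\le m\le d$. Let $\tau$ be an $m$-simplex, let $\mu$ be the area measure of $f$ on the interior of $\tau$, and let $O$ be the ball about the barycentre of $\tau$ whose radius is half the inradius. For $x\in O$, the radial projection $\tau-\{x\}\to\partial\tau$ stretches lengths at $y$ by a factor at most $c/|x-y|$, where $c=c(d)$. So the part of $f$ inside $\tau$ has, after projection, area at most
\[
a(x)=c^2\int|x-y|^{-2}\,{\rm d}\mu(y).
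\]
Since $m\ge3$, the function $|x|^{-2}$ is locally integrable on $\mb R^m$. By Fubini's theorem, the average of $a$ over $O$ is at most $c'\mu(\tau)$, where $c'=c'(d)\ge1$. The set $f(K)$ is compact and has zero volume in $\tau$, so we can project from a point $x\in O-f(K)$ with $a(x)\le c'\mu(\tau)$. Doing this in every $m$-simplex homotopes $f$ to a Lipschitz map into $V^{(m-1)}$ and multiplies its area by at most $c'$. After $d-2$ steps, we have $f(K)\subset V^{(2)}$ and the area is at most $At$, where $A=(c')^{d-2}L^2\pi$.

{\slshape Counting triangles}. By the area formula, almost every point of a triangle $\tau$ of $V$ lies outside $f(K^{(1)})$ and has finitely many preimages, at each of which $f$ has invertible derivative and hence local degree $\pm1$. As $\tau$ has area $1$, we can choose such an interior point $x_\tau$ whose number of preimages is at most the area of $f$ over $\tau$. Thus
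\[
\sum_\tau\#f^{-1}(x_\tau)\le At.
\]
Choose a small disc about $x_\tau$ that misses $f(K^{(1)})$, and that misses $f(K)$ if $x_\tau$ does. Expand it radially onto $\tau$, pushing the rest of $\tau$ into $\partial\tau$. Now $f(K^{(1)})\subset V^{(1)}$, and sliding the images of the vertices along edges makes $f$ cellular. The image enters the interior of $\tau$ only if $x_\tau$ had a preimage, which gives (1). The coefficients of the chain in (2) are sums of local degrees over the lifts of the points $x_\tau$, which gives (2).
\end{proof}

\subsection{From triangles to graphs}
Given a subcomplex $\Sigma\subset V$, let $\Lambda(V,\Sigma)\subset V-\Sigma$ be the following graph. Its vertices are the barycentres of the edges and triangles not contained in $\Sigma$, and two of them are joined when the corresponding simplices are incident.

\begin{pro}
\label{pro:graph}
Let $V$ be an admissible complex, and let $\Sigma\subset V$ be a connected $\pi_1$-injective subcomplex. Let $K$ be a finite connected simplicial 2-complex with $t$ triangles, and suppose that $G=\pi_1(K)$ is $\pi_1(\Sigma)$-indecomposable. Then every subgroup of $\pi_1(V)$ isomorphic to $G$ is conjugate to the image of $\pi_1(\Theta)$, for some connected simplicial graph $\Theta$ with at most $4At+1$ vertices and some simplicial map $\Theta\to\Lambda(V,\Sigma)\subset V$.
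\end{pro}

\begin{proof}
Let $V'\to V$ be the covering that corresponds to the subgroup, and let $F\subset V'$ be the union of the vertices of $V'$ and the preimage of $\Sigma$. By Lemma \ref{lem:area}, there is a map $f:K\to V'$ that induces an isomorphism on fundamental groups and has image in a subcomplex
\[
Z=F\cup(V')^{(1)}\cup(\text{at most $At$ triangles}).
\]
In particular, $f_*$ embeds $G$ in $\pi_1(Z)$.

Let $\tilde Z$ be the universal cover of $Z$, and let $\tilde F$ be the preimage of $F$. Cover $\tilde Z$ by the components of $\tilde Z-\tilde F$ and the components of an invariant open regular neighbourhood of $\tilde F$. The nerve $T$ of this cover is a bipartite graph. It is a tree, because $\tilde Z$ is simply connected and the members of the cover are open and connected. The group $G$ acts on $T$ through $f_*$.

A component of $F$ is a point or a cover of $\Sigma$. Its fundamental group injects into $\pi_1(V)$, and therefore into $\pi_1(Z)$. So the stabilisers of the components of $\tilde F$ embed in $\pi_1(\Sigma)$, and hence so do the edge stabilisers of $T$. By Bass-Serre theory and indecomposability, $G$ fixes a vertex of $T$, and this vertex is a component of $\tilde Z-\tilde F$. In other words, $f_*(G)$ is conjugate into the image of $\pi_1(U)$, for some component $U$ of $Z-F$. It follows that $\pi_1(U)\to\pi_1(V')$ is surjective.

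The set $U$ is either a single open edge, or the union of at most $At$ open triangles and some of their open sides. It deformation retracts onto the graph $\Theta$ spanned by the barycentres of these simplices. The covering $V'\to V$ restricts to the required map $\Theta\to\Lambda(V,\Sigma)$.
\end{proof}

\subsection{Counting graphs and Proposition \ref{propA:subgroups}}
It remains to project the graphs to $M$.

\begin{proof}[Proof of Proposition \ref{propA:subgroups}]
Write $G=\pi_1(K)$ as above. Up to isomorphism, there is a finite number $R$ of simplicial maps from connected graphs with at most $4At+1$ vertices to the finite graph $\Lambda(M,B)$. Since this graph avoids $B$, the projection $\Lambda(M_k,B_k)\to\Lambda(M,B)$ is a $k$-sheeted covering, and each of the $R$ maps has at most $k$ lifts. Proposition \ref{pro:graph}, applied to $(V,\Sigma)=(M_k,B_k)$, concludes the proof.
\end{proof}

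We record one more consequence, which is also a special case of \cite{Del}.

\begin{cor}
\label{cor:boundary}
Let $H$ be the fundamental group of a component of $\partial\bar S$. The subgroups of $\Gamma$ isomorphic to $H$ form finitely many conjugacy classes.
\end{cor}

\begin{proof}
The component is a closed aspherical manifold of dimension at least 2, so $H$ is one-ended and hence $\{1\}$-indecomposable. Apply Proposition \ref{pro:graph} with $V=\bar S$ and $\Sigma$ a vertex.
\end{proof}

\section{The sector is indecomposable}
\label{sec:split}

The following is the case of \cite[Proposition 5.1]{SV} that we need. We prove it by counting ends \cite{Sco} with Poincar\'e duality, in the spirit of \cite{KR}.

\begin{pro}
\label{pro:nosplit}
The group $\Gamma$ is $\pi_1(B)$-indecomposable.
\end{pro}

\begin{proof}
A subgroup of $\pi_1(B)$ has the homology of a cover of $B$. So its $H_{d-1}$ vanishes, and its $H_{d-2}$ is $\mb Z$ or $0$ according to whether its index is finite or infinite. The fundamental group of a component of $\partial\bar S$ lies in $\Gamma$ and has $H_{d-1}\ne0$. Hence $\Gamma$ does not embed in $\pi_1(B)$.

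Let $Y$ be the universal cover of $\bar S$. Its boundary components are convex, and so contractible. A non-trivial element of $\Gamma$ preserves at most one of them, as any component that it preserves contains its axis.

Let $C<\Gamma$ be a subgroup with an embedding in $\pi_1(B)$, and set $E=Y/C$. Consider the exact sequence
\[
0=H_{d-1}(E)\longrightarrow H_{d-1}(E,\partial E)\longrightarrow H_{d-2}(\partial E)\overset{\iota}{\longrightarrow}H_{d-2}(E).
\]
We have $H_{d-2}(\partial E)=\bigoplus_iH_{d-2}(C_i)$, where the $C_i$ are the stabilisers in $C$ of distinct components of $\partial Y$. The $C_i$ pairwise intersect trivially, so at most one of them has finite index in the infinite group $\pi_1(B)$. Therefore at most one summand is non-zero. On this summand, $\iota$ is the map $\mb Z\to\mb Z$ given by multiplication by $[C:C_i]$. So $\iota$ is injective, and Poincar\'e-Lefschetz duality gives
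\[
H^1_c(E)\simeq H_{d-1}(E,\partial E)=0.
\]
Thus $E$ has at most one end.

Suppose that $\Gamma$ splits non-trivially over $C$. Choose an equivariant map $h$ from $Y$ to the Bass-Serre tree; it is surjective by minimality. Let $p$ be the midpoint of an edge with stabiliser $C$. As $\Gamma$ acts cocompactly on $Y$, the group $C$ acts cocompactly on $h^{-1}(p)$. So the signed distance from $p$ defines a continuous function $E\to\mb R$ that has compact zero set and is unbounded both above and below. Then $E$ has at least two ends, a contradiction.
\end{proof}

\section{Outer automorphisms and injections}
\label{sec:out}

\subsection{Automorphisms of the sector}
To pass from subgroups to injections, we need one fact that does not involve $k$.

\begin{pro}
\label{pro:out}
The group $\Out(\Gamma)$ is finite.
\end{pro}

A torsion-free hyperbolic group that does not split over a trivial or infinite cyclic subgroup has finite outer automorphism group \cite{Pau,BeF}. A reader content to quote this, together with Proposition \ref{pro:nosplit}, can go straight to Section \ref{sec:rotation}. We give a direct proof instead, starting with the double. The next lemma is a case of a theorem of Gromov \cite[5.4.A]{Gro}, and the idea of obtaining such results from volume bounds for straight simplices is due to him and Thurston.

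We use the coarse form of Serre's lemma on isometries of trees \cite[Theorem 1.4]{BrF}. Write $\ell(g)=\lim_m\dist(x,g^mx)/m$ for the stable translation length. There is a universal constant $\kappa$ such that every finite set $\Omega$ of isometries of a geodesic $\delta$-hyperbolic space satisfies
\begin{equation}
\label{eq:serre}
\inf_x\max_{g\in\Omega}\dist(x,gx)\le\max_{g\in\Omega\cup\Omega^2}\ell(g)+\kappa\delta.
\end{equation}

\begin{lemma}
\label{lem:double}
The group $\Pi=\pi_1(D\bar S)$ has finite outer automorphism group.
\end{lemma}

\begin{proof}
Let $X$ be the universal cover of $D\bar S$. Orient its simplices $\Pi$-invariantly, using an orientation of $D\bar S$ for those of dimension $d$. Let $\alpha$ be an automorphism of $\Pi$. In this proof, ``bounded'' means bounded independently of $\alpha$.

{\slshape A chain map}. Lemma \ref{lem:area}(2), applied to the 2-skeleton of $D\bar S$, gives an $\alpha^{-1}$-equivariant chain map $\Phi:C_n(X)\to C_n(X)$, for $n\le2$, with $\|\Phi\sigma\|$ bounded for all triangles $\sigma$. We extend it inductively to $3\le n\le d$, keeping $\|\Phi\sigma\|$ bounded. Let $\sigma$ represent an orbit of $n$-simplices. Then $\Phi\partial\sigma$ is a cycle of bounded norm, so it is a sum of boundedly many cycles with bounded norm and connected support. Up to translation there are finitely many such cycles, and each is a boundary. Hence $\Phi\partial\sigma$ is the boundary of a chain of bounded norm, which we take as $\Phi\sigma$.

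{\slshape Its transpose}. Let $n\in\{d-1,d\}$, so that $n\ge2$, and let $\sigma_1,\dots,\sigma_r$ represent the orbits of $n$-simplices. With respect to the basis of simplices, the transpose of $\Phi$ is the $\alpha$-equivariant map
\[
\Psi\tau=\sum_\sigma\langle\Phi\sigma,\tau\rangle\,\sigma=\sum_{i=1}^r\sum_{g\in\Pi}\langle\Phi\sigma_i,g^{-1}\tau\rangle\,\alpha(g)\sigma_i.
\]
This formula shows that $\|\Psi\tau\|\le\sum_i\|\Phi\sigma_i\|\le b$, for some $b$ independent of $\alpha$. For $n=d$, it also shows that the coefficients of $\Psi\tau$ add up to the degree of $\alpha^{-1}$ on $H_d(D\bar S)=\mb Z$, which is $\pm1$.

Let $\Delta$ be the dual graph of $X$, with a vertex for each $d$-simplex and an edge for each $(d-1)$-simplex. It is quasi-isometric to $X$, and hence Gromov hyperbolic. Its boundary operator is the transpose of $\partial:C_d(X)\to C_{d-1}(X)$, so $\Psi$ is a chain map $C_*(\Delta)\to C_*(\Delta)$.

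{\slshape Translation lengths}. Fix a vertex $v$ of $\Delta$, put $z=\Psi v$, and extend the function $u=\dist(v,\cdot)$ linearly to 0-chains. Let $g\in\Pi$. Applying $\Psi$ to a shortest path from $v$ to $g^mv$, we get a 1-chain with boundary $\alpha(g)^mz-z$ and norm at most $bm\dist(v,gv)$. As $u$ is 1-Lipschitz,
\[
|u(\alpha(g)^mz)-u(z)|\le bm\dist(v,gv).
\]
For every vertex $w$ we have $u(\alpha(g)^mw)/m\to\ell(\alpha(g))$, and the coefficients of $z$ add up to $\pm1$. Therefore $\ell(\alpha(g))\le b\dist(v,gv)$.

Fix a finite generating set $\Omega$ of $\Pi$. By \eqref{eq:serre}, some point of $\Delta$ is moved a bounded amount by all of $\alpha(\Omega)$. After composing $\alpha$ with an inner automorphism, we may assume that this point lies in a fixed compact set. As the action is proper, only finitely many possibilities for $\alpha$ remain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:out}]
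By Corollary \ref{cor:boundary}, a finite-index subgroup of $\Out(\Gamma)$ preserves the conjugacy class of the fundamental group of each component of $\partial\bar S$. By asphericity, an element of this subgroup is induced by a homotopy equivalence $h:\bar S\to\bar S$ that restricts to a self-homotopy equivalence of each boundary component. The double $Dh$ is then a self-homotopy equivalence of $D\bar S$, so it lies in one of finitely many homotopy classes by Lemma \ref{lem:double}. The same holds for $h$, which is the composition of the inclusion $\bar S\to D\bar S$, the map $Dh$, and the folding map $D\bar S\to\bar S$.
\end{proof}

\subsection{The action of the rotation and Theorem \ref{thmA:main}}
\label{sec:rotation}
Let $\mathcal C_k$ be the set of injections $\Gamma\to\pi_1(M_k)$, up to conjugacy. Let $Q_k$ be the group of all lifts of powers of $\rho_k$ to the universal cover of $M_k$. It contains $\pi_1(M_k)$ as a normal subgroup with quotient $\mb Z/k\mb Z$, so conjugation in $Q_k$ defines an action of $\mb Z/k\mb Z$ on $\mathcal C_k$. For large $k$, the next statement is \cite[Lemma 6.1]{SV}.

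\begin{lemma}
\label{lem:free}
For every $k$, the action of $\mb Z/k\mb Z$ on $\mathcal C_k$ is free.
\end{lemma}

\begin{proof}
Otherwise, some $q\in Q_k-\pi_1(M_k)$ centralises the image of an injection $\phi:\Gamma\to\pi_1(M_k)$. If $q$ has an axis, then $\phi(\Gamma)$ acts freely and properly on this line, so $\Gamma$ is cyclic. If not, the fixed set of $q$ is non-empty, convex, and $\phi(\Gamma)$-invariant. A non-trivial power of $\rho_k$ fixes only $B_k$, so this set lies in a single component of the preimage of $B_k$, and $\phi(\Gamma)$ stabilises that component. In both cases $\Gamma$ embeds in $\pi_1(B)$, contradicting Proposition \ref{pro:nosplit}.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{mainagain}
For every {\rm GT-pair} $(M,B)$ of dimension $d\ge3$ with wall $W$ there is an integer $I>0$ with the following property. For each $k\ge1$, the injective homomorphisms $\pi_1(M-W)\to\pi_1(M_k)$ form exactly $N_kk$ conjugacy classes, for an integer $N_k\le I$. Moreover, $N_k\ge1$ if $k\ge2$.
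\end{mainagain}

\begin{proof}
By Propositions \ref{pro:nosplit} and \ref{propA:subgroups}, the images of the injections form at most $Rk$ conjugacy classes of subgroups, with $R$ independent of $k$. Two injections with the same image differ by an automorphism of $\Gamma$, and they are conjugate if this automorphism is inner. Hence
\[
|\mathcal C_k|\le Ik,\qquad\text{where}\quad I:=R\cdot|\Out(\Gamma)|,
\]
and $I$ is finite by Proposition \ref{pro:out}. By Lemma \ref{lem:free}, $k$ divides $|\mathcal C_k|$. Finally, for $k\ge2$ the inclusion of a sector gives an element of $\mathcal C_k$, by Lemma \ref{lem:cat}.
\end{proof}

\end{document}
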